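# On the BRST construction for a given Lie algebra at arbitrary weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider constraints given by the positive roots of a Lie algebra whose Cartan generators do not vanish on physical states. The known BRST construction adds an auxiliary Verma module, whose scalar product degenerates at special weights. We complete this module by partners of its null vectors. At every real weight this gives a Hermitian nilpotent charge, a nondegenerate scalar product, and no cohomology at nonzero ghost number. For a unitary system the remaining cohomology consists of exactly the required states. The completed module is the only one that works for all systems.

We also determine exactly when the known higher spin action has the correct cohomology. It fails, for example, for the two-form in four dimensions, where it propagates an additional scalar. The new action is correct for all Young diagrams in all dimensions $D\ge3$.

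## 1 Introduction

A Lie algebra of first class constraints has a standard BRST charge. In many systems, however, only the positive root vectors annihilate the physical states, and the Cartan generators measure their quantum numbers. The root vectors are then of the second class. A gauge invariant action requires a charge that imposes these conditions and is Hermitian in a nondegenerate scalar product.

Pashnev and Tsulaia [1] proposed adding an auxiliary representation to the generators, with its highest weight adjusted to the state. They proved nilpotency and stated that the desired constraints result. Burdík, Pashnev and Tsulaia [2] realized the auxiliary representation for any Lie algebra as a Verma module, with the Shapovalov form as the kernel $K$ of the scalar product. This version underlies the actions for fields with two rows [3] and with $k\le[D/2]$ rows [4]; see also [5]. It leaves open what happens when $K$ has zero modes.

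We obtain two results.

* Theorem 1 solves the problem of [1] at every real weight, with no condition on $K$, and shows that the solution is unique.
* Theorem 2 gives a necessary and sufficient condition for the action of [3, 4] to have the correct cohomology. The condition fails for every propagating massless field with $D/2$ rows. The action built from Theorem 1 is always correct.

The auxiliary modules we need are known in representation theory as tilting modules [6]. The multiplicity formula in Theorem 1 is a cohomological counterpart of the Arkhipov–Soergel duality between tilting and projective modules [7]. Weight-by-weight constructions of tilting modules and their invariant forms were given, for quantum groups, by Fiebig [8]. Lemma 1 and the vanishing argument in Lemma 2 are standard in semi-infinite cohomology [9, 10]. To our knowledge, the use of these modules to convert constraints, the uniqueness of this conversion, and Theorem 2 are new.

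Section 2 describes the higher spin constraints. Section 3 gives the general method, and Section 4 constructs the auxiliary representations it needs. Section 5 computes the higher spin spectra, and Section 6 contains two examples.

## 2 The higher spin constraints

A bosonic particle in $D\ge3$ dimensions is labelled by a Young diagram $s=(s_1\ge\dots\ge s_k>0)$ of $O(N)$. Here $N=D-2$ in the massless case and $N=D-1$ in the massive case. We write the massless formulas. The massive ones follow by working in $D+1$ dimensions and setting the last momentum component equal to the mass.

The space $[s]$ of traceless $O(N)$ tensors of shape $s$ is nonzero exactly when the first two columns contain at most $N$ boxes. We call such diagrams *admissible*.

Introduce oscillators and ghosts, with $i,j=1,\dots,k$ and $g={\rm diag}(-,+,\dots,+)$:

$$[a^i_\mu,a^{j+}_\nu]=g_{\mu\nu}\delta^{ij},\qquad \{c^i,\bar c^{j+}\}=\{\bar c^i,c^{j+}\}=\delta^{ij},\qquad\{c_0,\bar c_0\}=1 .$$

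The mass shell and transversality conditions are of the first class. Their charge is [11]

$$\Omega=c_0p^2+\Omega(p)-\bar c_0\,c^{i+}c^i,\qquad \Omega(p)=c^{i+}\,p\cdot a^i+c^i\,p\cdot a^{i+},\tag{2.1}$$

and $\Omega(p)^2=p^2c^{i+}c^i$. The operators

$$L^{ij}=a^i\cdot a^j+\bar c^ic^j+\bar c^jc^i,\qquad T^{ij}=a^{i+}\cdot a^j+c^{i+}\bar c^j+\bar c^{i+}c^j\tag{2.2}$$

and their conjugates commute with $\Omega$, and with $\Omega(q)$ for every vector $q$. They generate $sp(2k)$, with Cartan generators $H^i=T^{ii}+N/2$. An irreducible field is selected by

$$L^{ij}\Phi=0,\qquad T^{ij}\Phi=0\ \ (i<j),\qquad H^i\Phi=(s_i+N/2)\Phi .\tag{2.3}$$

We define weights as the eigenvalues of $-H^i$. The constraints in (2.3) then have the positive roots $\epsilon_i+\epsilon_j$ ($i\le j$) and $\epsilon_j-\epsilon_i$ ($i<j$), whose half-sum is $\rho=(1,\dots,k)$. The physical weight $\lambda_s$ satisfies

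$$\lambda_s+\rho=-\ell(s),\qquad \ell_i(s)=s_i+N/2-i .\tag{2.4}$$

In other formulations [12–14], algebraic conditions are imposed on the fields by hand. In [3, 4] they are meant to follow from the Lagrangian $\int dc_0\langle\Phi|KQ_{\rm tot}|\Phi\rangle$, where $Q_{\rm tot}$ is the total BRST charge. The field equation is $KQ_{\rm tot}\Phi=0$. Passing to $Q_{\rm tot}\Phi=0$ uses the invertibility of $K$, as in footnote 1 of [3].

However, the auxiliary Verma module has highest weight $\ell(s)-\rho$. It contains null vectors whenever some $\ell_i$, or some $\ell_i+\ell_j$ with $i<j$, is a positive integer. We therefore need a method that allows for them.

## 3 The general method

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be a finite-dimensional Lie algebra, the Virasoro algebra, or an affine Kac–Moody algebra. We assume the following.

* The subalgebra $\mathfrak h$ is abelian and acts diagonally.
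* A Hermitian conjugation preserves $\mathfrak h$ and exchanges $\mathfrak n_\pm$.
* Some Hermitian $H_0\in\mathfrak h$ has positive integer eigenvalues on $\mathfrak n_+$, with finite multiplicities.

All weights and roots are real on the Hermitian elements of $\mathfrak h$. We write $\mu\le\nu$ if $\nu-\mu$ lies in the set $\Gamma$ of sums of positive roots, including zero.

A *module* is a direct sum of finite-dimensional weight spaces, with weights bounded above by finitely many weights. It is *Hermitian* if it has a nondegenerate invariant Hermitian form, which may be indefinite. The Verma module and its simple Hermitian quotient are $M(\nu)$ and $L(\nu)$, with highest vector $v_\nu$.

The *primary* vectors of a module $A$ are those annihilated by $\mathfrak n_+$. Those of weight $\nu$ form the space ${\rm Prim}_\nu A$. For Hermitian $A$, we write $\overline{\rm Prim}_\nu A$ for the quotient of this space by the radical of the form restricted to it.

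Choose root vectors $e_\alpha\in\mathfrak n_+$, counting roots with multiplicity, and put $f_\alpha=e_\alpha^\dagger$. Write

$$[e_\alpha,e_\beta]=C_{\alpha\beta}^\gamma e_\gamma,\qquad [e_\alpha,f_\beta]=B_{\alpha\beta}^\gamma f_\gamma\ \ {\rm mod}\ \mathfrak h\oplus\mathfrak n_+ .$$

The ghosts satisfy $\{\eta^+_\alpha,\mathcal P_\beta\}=\{\eta_\alpha,\mathcal P^+_\beta\}=\delta_{\alpha\beta}$. The creation operators $\eta_\alpha^+$ and $\mathcal P_\alpha^+$ have weight $-\alpha$ and ghost numbers $1$ and $-1$.

Let $V$ be the module of the system and $A$ an auxiliary module. With the generators acting on $V\otimes A$, put

$$Q=d+d^\dagger,\qquad d=\eta^+_\alpha e_\alpha-\tfrac12C_{\alpha\beta}^\gamma\eta^+_\alpha\eta^+_\beta\mathcal P_\gamma+B_{\alpha\beta}^\gamma\eta^+_\alpha\mathcal P^+_\gamma\eta_\beta .\tag{3.1}$$

Let $C(V,A)$ be the finite-dimensional space of states of total weight $-2\rho$ in $V\otimes A\otimes{\rm ghosts}$. For finite-dimensional $\mathfrak g$, $2\rho$ is the sum of the positive roots. Otherwise $-2\rho$ is the usual critical weight, for instance $L_0=1$, $c=26$ for the Virasoro algebra.

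On $C(V,A)$ the operator $Q$ is the differential of (semi-infinite) Lie algebra cohomology relative to $\mathfrak h$, so $Q^2=0$ [9]. We denote its cohomology by $H^j(V,A)$ and put

$$\lambda^*=-\lambda-2\rho .$$

The construction of [1, 2], with the auxiliary parameters replaced by operators, is the direct sum of the complexes $C(V,M(\lambda^*))$ over the physical weights $\lambda$. Cartan generators that are constraints only restrict the allowed $\lambda$, so we fix $\lambda$.

We replace the Verma module by the following module, constructed in Section 4.

**Proposition.** *For each weight $\mu$ there is a Hermitian module $\mathcal T(\mu)$ such that*

1. *it is free over $U(\mathfrak n_-)$;*
2. *$\overline{\rm Prim}_\nu\mathcal T(\mu)$ is one-dimensional for $\nu=\mu$ and zero otherwise.*

*These properties determine it up to isometric isomorphism and an overall sign of the form. Its weights are $\le\mu$, and the weight $\mu$ is carried by a single vector $v$, normalized by $\langle v,v\rangle=1$.*

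**Theorem 1.** *Let $\lambda$ be any weight and $A=\mathcal T(\lambda^*)$.*

*(a) For every module $V$, $H^j(V,A)=0$ if $j\ne0$, and $\dim H^0(V,A)$ is the multiplicity of $L(\lambda)$ among the composition factors of $V$.*

*(b) If $V$ is a direct sum of simple modules, in particular if it is unitary, then $x\mapsto x\otimes v$ is an isomorphism ${\rm Prim}_\lambda V\to H^0(V,A)$. If $V$ is Hermitian, this map preserves scalar products, and $Q$ is Hermitian in a nondegenerate form on $C(V,A)$.*

*(c) Any Hermitian module $A$ for which (a) holds for all simple $V$ is $\mathcal T(\lambda^*)$, up to the sign of the form.*

In particular, the Verma module with its null vectors removed works for all systems only if it had no null vectors. The proof uses two lemmas.

**Lemma 1.** *There is a spectral sequence converging to $H(V,A)$ with first term*

$$\bigoplus_{\mu,p,q}H^p(\mathfrak n_+,V)_\mu\otimes H_q(\mathfrak n_-,A)_{\mu^*},\qquad j=p-q .\tag{3.2}$$

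*The map $x\mapsto x\otimes v_{\mu^*}$ gives $H^j(\mathfrak n_+,V)_\mu\cong H^j(V,M(\mu^*))$. The same statements hold with the two modules exchanged.*

*Proof.* Let $t$ be the eigenvalue of $-H_0$ carried by $A$ and the $\mathcal P^+_\alpha$. The terms of $Q$ that preserve $t$ are $\eta^+_\alpha e_\alpha$ acting on $V$, $\eta_\alpha f_\alpha$ acting on $A$, and the two terms containing $C^\gamma_{\alpha\beta}$. They are the differentials computing $H^p(\mathfrak n_+,V)$ and $H_q(\mathfrak n_-,A)$. All other terms lower $t$, so the finite filtration by $t$ gives (3.2).

For a Verma module, the $\mathfrak n_-$-homology is spanned by the highest vector. Hence only the smallest value of $t$ contributes. The states with this value form the subcomplex of cochains $x\otimes v_{\mu^*}$. Finally, (3.1) is symmetric in $V$ and $A$. ∎

**Lemma 2.** *Let $A$ be Hermitian and free over $U(\mathfrak n_-)$. Then $H^j(V,A)=0$ for $j\ne0$ and all $V$, and*

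$$H^0(L(\nu),A)\cong\overline{\rm Prim}_{\nu^*}A .\tag{3.3}$$

*Proof.* Freeness gives $H_q(\mathfrak n_-,A)=0$ for $q>0$, so (3.2) excludes $j<0$. The Hermitian form makes $H^p(\mathfrak n_+,A)$ dual to $H_p(\mathfrak n_-,A)$. The exchanged spectral sequence therefore excludes $j>0$. By the long exact sequence, $V\mapsto H^0(V,A)$ is an exact functor.

Lemma 1 identifies ${\rm Prim}_{\nu^*}A$ with $H^0(M(\nu),A)$ through $x\mapsto v_\nu\otimes x$. By exactness this space maps onto $H^0(L(\nu),A)$, and the map preserves the forms. The form on the target is nondegenerate, because $Q$ is Hermitian on the finite-dimensional nondegenerate space $C(L(\nu),A)$. The kernel is thus exactly the radical of ${\rm Prim}_{\nu^*}A$. ∎

*Proof of Theorem 1.* Lemma 2 and the Proposition give (a) for simple $V$.

The complex $C(V,A)$ involves only finitely many weights of $V$. Every module has a finite filtration whose quotients are simple or have no weights in a prescribed finite set [15]. Quotients of the second kind give zero complexes, so (a) follows by exactness.

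For (b), the summands $L(\nu)$ with $\nu\ne\lambda$ contribute nothing, while $C(L(\lambda),\mathcal T(\lambda^*))$ is spanned by $v_\lambda\otimes v$. The statements about scalar products follow from (3.1) and $\langle v,v\rangle=1$.

For (c), the same filtration gives $H^j(V,A)=0$ for $j\ne0$ and all $V$. Taking $V$ to be any Verma module gives $H^1(\mathfrak n_+,A)=0$, by Lemma 1. Hence $H_1(\mathfrak n_-,A)=0$, which for a module with weights bounded above means that $A$ is free. Now (3.3) gives property 2 with $\mu=\lambda^*$, and the uniqueness in the Proposition applies. ∎

## 4 Construction of the auxiliary representations

The *level* of a vector of weight $\nu$ is $(\mu-\nu)(H_0)$. We start from $M(\mu)$ with its Shapovalov form and remove the degeneracy one level at a time.

**The inductive step.** Let $X$ be a module that is free over $U(\mathfrak n_-)$, with generators at levels below $n$. Suppose it has an invariant Hermitian form that is nondegenerate at those levels.

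At level $n$, write $X_n=Z\oplus R$ weight by weight, where $R$ is the radical. For each vector $r_i$ of a weight basis of $R$, introduce a partner $w_i$ of the same weight, with

$$\langle w_i,r_j\rangle=\delta_{ij},\qquad\langle w_i,Z\rangle=0,\qquad\langle w_i,w_j\rangle=0 .$$

Let $W$ be the span of the partners. The form on $X_n\oplus W$ is nondegenerate. Define $e_\alpha w\in X$ by

$$\langle e_\alpha w,x\rangle=\langle w,f_\alpha x\rangle\qquad\text{for all }x\in X .\tag{4.1}$$

This has a unique solution, since $e_\alpha w$ lies below level $n$. The commutation relations hold, because

$$\langle(e_\alpha e_\beta-e_\beta e_\alpha)w,x\rangle=\langle w,[f_\beta,f_\alpha]x\rangle=\langle w,[e_\alpha,e_\beta]^\dagger x\rangle .$$

Thus $Y=X\oplus W$ is a module over $\mathfrak b=\mathfrak h\oplus\mathfrak n_+$.

Let $X'$ be the quotient of $U(\mathfrak g)\otimes_{\mathfrak b}Y$ by the kernel of $U(\mathfrak g)\otimes_{\mathfrak b}X\to X$. Induction from $\mathfrak b$ is exact, so $X'$ contains $X$, and as a $U(\mathfrak n_-)$-module

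$$X'=X\oplus\big(U(\mathfrak n_-)\otimes W\big).$$

A $\mathfrak g$-map out of $X'$ is the same as a $\mathfrak b$-map out of $Y$ whose restriction to $X$ is a $\mathfrak g$-map.

**Extension of the form.** An invariant pairing is a module map into the contragredient module, so we can use the last property twice.

First, by (4.1), the prescribed pairing of $Y$ with $X$ is a $\mathfrak b$-map. It extends to an invariant pairing of $X'$ with $X$, whose conjugate pairs $X$ with $X'$.

Second, add to this the prescribed pairing of $W$ with $X'_n=X_n\oplus W$. By (4.1) again, we obtain a $\mathfrak b$-map from $Y$ to the contragredient of $X'$. It extends to an invariant form on $X'$.

This form is Hermitian at levels $\le n$. Every higher level is spanned by vectors $f_\alpha x$. The identity $\langle f_\alpha x,y\rangle=\langle x,e_\alpha y\rangle$ then shows by induction that it is Hermitian at all levels.

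**Proof of the Proposition.** Perform the step for $n=1,2,\dots$ and let $\mathcal T(\mu)$ be the union. Level $n$ does not change after step $n$, so the union is Hermitian and free.

For $n>0$, the primary vectors of level $n$ form the orthogonal complement of $(\mathfrak n_-\mathcal T(\mu))_n=X_n$ in $X_n\oplus W$. This complement is $R$, on which the form vanishes. Property 2 follows.

Conversely, let $A$ have both properties. A maximal weight space of $A$ is nondegenerate and consists of primary vectors. Hence $\mu$ is the only maximal weight and has multiplicity one. Choose the sign of the form so that $\langle v,v\rangle=1$.

Suppose the submodule $X\subset A$ generated by the levels below $n$ has been identified with the module $X$ above. The primary vectors of level $n$ form $X_n^\perp$. Property 2 gives $X_n^\perp\subset X_n^{\perp\perp}=X_n$, so $X_n^\perp=R$. Therefore $Z^\perp\subset A_n$ has dimension $2\dim R$ and contains an isotropic subspace $W$ dual to $R$.

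Invariance forces (4.1), so we get a map $X'\to A$. It is injective because $A$ is free. It preserves the form at levels $\le n$, and hence at all levels. Induction on $n$ completes the proof. ∎

In a Poincaré–Birkhoff–Witt basis, $\mathcal T(\mu)$ is the oscillator Fock space of [2] tensored with the span of $v$ and the partners. If $M(\mu)$ is simple, no partners appear and we recover [2]. For a given $V$ only finitely many levels enter $C(V,\mathcal T(\mu))$, so the charge is found by finite linear algebra.

## 5 The spectrum of the higher spin actions

Let $V$ be the Fock space of $a^{i+},c^{i+},\bar c^{i+}$ from Section 2. For an auxiliary module $A$, consider

$$S=\int d^Dx\,dc_0\,\langle\Phi,Q_{\rm tot}\Phi\rangle,\qquad Q_{\rm tot}=\Omega+Q,\qquad\delta\Phi=Q_{\rm tot}\Lambda .\tag{5.1}$$

Here $\Phi(x,c_0)$ takes values in $C(V,A)$ and has total ghost number zero. The action is real and contains finitely many fields, with at most two derivatives. For Hermitian $A$ its field equation is $Q_{\rm tot}\Phi=0$.

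The action of [3, 4] is (5.1) with $A=M(\lambda_s^*)$. The null vectors form a submodule and drop out of $S$. Its dynamics is therefore that of $A=L(\lambda_s^*)$.

We compute the cohomology at fixed $p\ne0$. It vanishes off shell, because $\{Q_{\rm tot},\bar c_0\}=p^2$. On shell, choose a null vector $q$ with $p\cdot q=1$. Then

$$\{\Omega(p)+Q,\Omega(q)\}=2c^{i+}c^i .$$

Conjugation by $\exp(\frac12\bar c_0\Omega(q))$ thus removes the $\bar c_0$ term from $Q_{\rm tot}$. The cohomology is $\mathcal H\oplus c_0\mathcal H$, where $\mathcal H$ is the cohomology of $\Omega(p)+Q$.

Next, the anticommutator of $\Omega(p)$ with $\bar c^i\,q\cdot a^{i+}+\bar c^{i+}q\cdot a^i$ counts the ghost and non-transverse quanta in $V$. So the cohomology of $\Omega(p)$ is the transverse Fock space, at ghost number zero.

By Howe duality [16], this Fock space is $\bigoplus_r[r]\otimes L(\lambda_r)$. The sum runs over the admissible diagrams with at most $k$ rows. Consequently

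$$\mathcal H^j=\bigoplus_r\,[r]\otimes H^j(L(\lambda_r),A).\tag{5.2}$$

For admissible $r$, the associated diagram $r^\dagger$ is obtained by replacing the length $c$ of the first column by $N-c$.

**Theorem 2.** *Let $s$ have $k$ rows.*

*(a) For $A=\mathcal T(\lambda_s^*)$ and every $N$, the space $\mathcal H$ is $[s]$, at ghost number zero and with positive norm. In particular it vanishes if $s$ is not admissible.*

*(b) Let $s$ be admissible and $A=L(\lambda_s^*)$. Then $\mathcal H=[s]$ if and only if $N$ is odd or $2k\le N$. If $2k=N+2m$ with an integer $m\ge1$, then $\mathcal H$ also contains $[s^\dagger]$ at ghost number $2m-2$.*

For $m=1$ the additional states form a second physical particle. This covers all admissible massless fields with $k=D/2$, which lie within the range considered in [4]. Examples are the two-form in $D=4$, and the three-form and the dual graviton $(2,1,1)$ in $D=6$.

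*Proof.* Part (a) follows from (5.2) and Theorem 1.

For (b) we use four known results on a semisimple algebra. Let $\mathsf W$ be its Weyl group, which for $sp(2k)$ acts by signed permutations. Let $l(\mu)$ be the number of positive roots $\beta$ with $(\mu+\rho,\beta)<0$.

* **(CO)** If $H^p(\mathfrak n_+,L(\nu))_\mu\ne0$, then $\mu+\rho\in\mathsf W(\nu+\rho)$ [17].
* **(S)** If moreover $\nu$ is integral, regular or singular, then $p\equiv l(\mu)-l(\nu)\pmod 2$ [18].
* **(K)** For finite-dimensional $L(\nu)$, each weight $w(\nu+\rho)-\rho$ occurs in this cohomology, in degree equal to the length of $w$ [19]. We apply this to $gl(k)$.
* **(BGG)** Whenever $n_\beta=\langle\mu+\rho,\beta^\vee\rangle$ is a positive integer for a root $\beta>0$, the maximal submodule of $M(\mu)$ contains a primary vector of weight $\mu-n_\beta\beta$. Every weight of this submodule is $\le$ one of these weights [20].

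By duality, (CO) and (S) also hold for $\mathfrak n_-$-homology. Note also that $\Gamma$ consists of the integer vectors $x$ with even coordinate sum and with all tail sums $\sum_{i\ge j}x_i$ nonnegative.

*Step 1: the diagrams that can contribute.* By (3.2) and (CO), a diagram $r$ contributes to (5.2) only if the multisets $\{|\ell_i(r)|\}$ and $\{|\ell_i(s)|\}$ agree.

This multiset is the same for $r$ and $r^\dagger$. Indeed, let $r$ have $N/2+u$ rows with $u>0$. Passing to $r^\dagger$ replaces the entries $u,u-1,\dots,1-u$ of $\ell$ by $u-1,\dots,-u$.

Among diagrams with at most $N/2$ rows, the multiset determines the diagram. The entries with $i>N/2$ are then fixed, and the others are nonnegative and strictly decreasing. Thus only $r=s$ and $r=s^\dagger$ can contribute.

For $r=s$ the complex is one-dimensional and gives $[s]$. A distinct $s^\dagger$ can contribute only if $s-s^\dagger\in\Gamma$, which requires $2k-N$ to be positive and even. This proves the "if" part.

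*Step 2: degeneration of the spectral sequence.* Let $2k=N+2m$, $\lambda=\lambda_s$ and $\nu=\lambda_{s^\dagger}$. These weights are integral.

Since $\mu^*+\rho=-(\mu+\rho)$, the sum $l(\mu)+l(\mu^*)$ is constant as $\mu+\rho$ runs over a Weyl orbit. By (S), all terms of (3.2) for the pair $L(\nu),L(\lambda^*)$ have ghost numbers of the same parity. All differentials therefore vanish, and it suffices to find one nonzero term.

*Step 3: a nonzero term.* Put $j=N-k+1$. There is a sequence $y=(y_1,\dots,y_{j-1})$, with all entries greater than $m$, such that

$$\ell(s)=(y,\,m,\,m-1,\dots,1-m),\qquad\ell(s^\dagger)=(y,\,m-1,\dots,1-m,\,-m).$$

Define $\kappa$ by

$$\kappa+\rho=-(y,\,-m,\,m-1,\dots,1-m).$$

Then $\kappa+\rho$ is obtained from $\nu+\rho$ by a permutation of length $2m-1$. The weights $\kappa$ and $\nu$ have equal coordinate sums. So cochains of weight $\kappa$ involve only the roots of $gl(k)$ and the finite-dimensional $gl(k)$-module generated by $v_\nu$. By (K),

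$$H^{2m-1}(\mathfrak n_+,L(\nu))_\kappa\ne0 .\tag{5.3}$$

Now let $J$ be the maximal submodule of $M(\lambda^*)$, so that $H_1(\mathfrak n_-,L(\lambda^*))=J/\mathfrak n_-J$. We have $\lambda^*+\rho=\ell(s)$ and $\kappa^*=\lambda^*-2m\epsilon_j$. By (BGG) with $\beta=2\epsilon_j$, the weight $\kappa^*$ occurs in $J$.

Any other positive root with $n_\beta>0$ has the form $\epsilon_a+\epsilon_b$, $a\le b$. If $b>j$, the vector $2m\epsilon_j-n_\beta\beta$ has a negative tail sum starting at $b$. If $b\le j$, then $n_\beta>m$ and its total sum is negative. In neither case does it lie in $\Gamma$. Hence $\kappa^*$ is a maximal weight of $J$, and

$$H_1(\mathfrak n_-,L(\lambda^*))_{\kappa^*}\ne0 .\tag{5.4}$$

The product of (5.3) and (5.4) is a nonzero term of (3.2) at ghost number $2m-2$. ∎

## 6 Two simple examples

**The algebra of rank one.** Let $[e,f]=h$, $[h,e]=2e$ and $e^\dagger=f$. For $SO(2,1)$, where $e^\dagger=-f$, multiply the form below by $(-1)^{\rm level}$.

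The module $M(\mu)$ is simple unless $\mu=n$ is a nonnegative integer. In that case $f^{n+1}v$ is null and receives one partner $w$. With $[b,b^+]=1$, the generators of $\mathcal T(n)$ are

$$f=b^+,\qquad h=\begin{pmatrix}n&0\\0&-n-2\end{pmatrix}-2b^+b,\qquad e=\begin{pmatrix}(n-b^+b)\,b&(b^+)^n\\0&-(n+2+b^+b)\,b\end{pmatrix}.$$

The two components of the Fock vacuum are $v$ and $w$. The form is fixed by

$$\langle v,v\rangle=1,\qquad\langle w,w\rangle=0,\qquad\langle w,f^{n+1}v\rangle=(n!)^2 .$$

Take $n=0$, so that $\lambda=-2$, and let $V$ be trivial. There should be no physical states. The Verma complex consists of $\mathcal P^+v$, $fv$ and $\eta^+v$. Once the null vector $fv$ drops out, two spurious classes remain, at ghost numbers $\pm1$. With $\mathcal T(0)$ we have $Q\mathcal P^+v=fv$ and $Qw=\eta^+v$, and the cohomology vanishes.

**The two-form in four dimensions.** Here $N=2$ and $s=(1,1)=\alpha_0+\alpha_1$, where $\alpha_0=2\epsilon_1$ and $\alpha_1=\epsilon_2-\epsilon_1$ are the simple roots. The weight $\lambda_s^*$ takes the values $0$ and $-2$ on their coroots.

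The Verma states that enter the action are

$$v,\qquad f_0v,\qquad f_1v,\qquad f_0f_1v,\qquad f_1f_0v .$$

Of these, $f_0v$ and $f_1f_0v$ are null. The construction of Section 4 adds a partner $w$ of $f_0v$, its descendant $f_1w$, and a partner $w'$ of $f_1f_0v$.

Consider the scalar sector $r=\emptyset$ of (5.2). It involves the transverse states $|0\rangle$, $L^{11+}|0\rangle$ and $L^{12+}|0\rangle$. Counting states by ghost number gives:

| auxiliary module | $-2$ | $-1$ | $0$ | $1$ | $2$ | Euler characteristic |
|---|---|---|---|---|---|---|
| $L(\lambda_s^*)$ | 1 | 3 | 5 | 3 | 1 | 1 |
| $\mathcal T(\lambda_s^*)$ | 1 | 5 | 8 | 5 | 1 | 0 |

The state at ghost number $-2$ is not closed, since its image contains $\mathcal P^+_{\alpha_0+\alpha_1}$. So $H^{-2}=0$, and $H^2=0$ by duality. The first row then forces $H^0\ne0$. This confirms, without using (S), that the action with the Shapovalov kernel propagates a scalar in addition to the two-form.

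The action (5.1) with $\mathcal T(\lambda_s^*)$ contains three new scalar fields, the coefficients of $f_1w$, $w'$ and $c_0\mathcal P^+_{\alpha_1}w$. By Theorem 2(a), it propagates the two-form alone.

## 7 Conclusions

The problem posed in [1] has a solution at every real weight. If one auxiliary module is to serve all physical systems, it must be the Verma module completed by the partners of its null vectors. Discarding the null vectors instead can change the spectrum, and for bosonic higher spin fields we have found exactly when it changes the cohomology.

In higher rank our auxiliary generators are given by a finite recursion rather than a closed formula. For $m>1$ in Theorem 2(b), we have not determined whether extra states also occur at ghost number zero. Superalgebras and nonlinear constraint algebras are not treated here.
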